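\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Randomized Strategies for\\ Contract Scheduling and Parallel Ray Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the randomized versions of two classical problems in which $p$ agents divide their time among $m$ tasks, without knowing which task will matter. The first is {\em contract scheduling} with $p$ processors and $m$ problems. Its optimal randomized acceleration ratio was open even for $p=m=1$, and we determine it for all $p$ and $m$. The second is minimizing the {\em time} that $p$ robots need to find a target on $m$ rays. We determine the optimal randomized competitive ratio for all $p<m$. We also show that partitioning the rays among the robots, which Kao, Ma, Sipser and Yin conjectured to be optimal, gives an optimal randomized strategy if and only if $p$ divides $m$. Both lower bounds use scalarization, with one objective for each task, and make no assumption on the structure of the strategy. They extend to strategies with predictions and, for ray search, to faulty robots.
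\end{abstract}

\section{Introduction}
\label{sec:intro}

A system must often work on several tasks at once, although only one of them will turn out to matter. Two models of this situation have been studied for more than thirty years. In {\em contract scheduling}~\cite{RZ}, processors repeatedly run algorithms whose running times must be fixed in advance. At some unknown time the system is interrupted and asked for its best solution to one of the problems. In {\em ray search}~\cite{Gal,BCR}, robots look for a target hidden on one of several concurrent rays. Both models are zero-sum games, in which an adversary selects a task together with a time or a distance.

The deterministic theory is complete. Let $\kappa=p/m$ be the number of agents (processors or robots) per task (problem or ray). The optimal acceleration ratio in contract scheduling is $\kappa^{-1}(1+\kappa)^{1+1/\kappa}$~\cite{BFZ,LAH}. For $p<m$, the optimal competitive ratio of the search time is $1+2\gamma^\gamma/(\gamma-1)^{\gamma-1}$, where $\gamma=1/\kappa$~\cite{LS,KW}.

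\subsection{Randomized strategies}

Much less is known about mixed strategies. For contract scheduling, Angelopoulos~\cite{A15} analyzed a randomized schedule on one processor. Degryse, Saakour, D\"urr and Angelopoulos~\cite{DSDA} recently pointed out that the optimal randomized ratio remains unknown, even in the classical setting without predictions.

For ray search, the case of one robot was settled by Kao, Reif and Tate~\cite{KRT} and by Kao, Ma, Sipser and Yin~\cite{KMSY}. The latter paper studies the total distance traveled by several robots. It ends by asking about parallel time, and conjectures that the optimal ratios are obtained by partitioning the rays among the robots as evenly as possible. The deterministic question was answered in~\cite{LS}. To our knowledge, the optimal randomized ratio for parallel time has not been determined for any $1<p<m$.

\subsection{Contribution}

Our first result (Section~\ref{sec:contract}) is that, for all $m$ and $p$, the optimal randomized acceleration ratio equals
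\[
\min_{c>0}\ \frac{c}{(1-e^{-c})(1-e^{-cp/m})}.
\]
For $m=p=1$ this is approximately $2.455$. For $p=1$ it shows that the schedule of~\cite{A15}, with the best choice of base, is optimal.

Our second result (Section~\ref{sec:search}) is that, for all $p<m$, the optimal randomized competitive ratio of parallel ray search equals
\[
1+\min_{c>0}\ \frac{2(e^c-1)}{c\,(e^{cp/m}-1)}.
\]
The randomized form of the partition conjecture is true when $p$ divides $m$ and false otherwise, even if the partition may be chosen at random. The lower bound extends to $f$ faulty robots, and remains tight whenever $f+1$ divides $p$.

The optimal strategies are the known geometric ones with a random offset, so our contribution lies in the lower bounds. We build on the method of Angelopoulos, Lidbetter and Panagiotou~\cite{ALP} for search games with predictions. They {\em scalarize} two objectives into a weighted sum, and let the adversary place a separate target for each objective. On the line, they draw these targets from distributions with density proportional to $1/x$, following Gal~\cite{Gal}. We do the same with $m$ objectives, one for each task.

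The calculation in~\cite{ALP} uses the fact that a single searcher alternates between the two half-lines, which yields a telescoping product. With several agents there is no such order to exploit. We show that none is needed. The payoff of one contract, or of one trip along a ray, is a function of just two numbers. One of them telescopes along the agent that does the work, and the other telescopes along the task that receives it.

With suitable weights, this gives more than the two ratios above. Each level of performance on a task requires a definite fraction of an agent, and these fractions sum to at most $p$ (Theorems~\ref{thm:cap-contract} and~\ref{thm:cap-search}). In Section~\ref{sec:pred} we use this {\em capacity inequality} to obtain Pareto-optimal strategies when some of the tasks are predicted.

\subsection{Other related work}

Random offsets in geometric strategies go back to Beck and Newman~\cite{BN}; see also~\cite{Gal,KRT}. The round-robin assignment of geometrically growing work to several agents appears in~\cite{LS,BFZ}. For one robot, the lower bound of~\cite{KMSY} relies on a reduction to cyclic strategies due to Ma and Yin~\cite{MY}, and Schuierer~\cite{Sch} gave another proof. Our argument recovers that bound without such a reduction.

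Search on the line with crash-faulty robots was introduced in~\cite{CKKNO}. Kupavskii and Welzl~\cite{KW} solved its deterministic version on $m$ rays. Their potential function tracks both the distances traveled by the robots and the covered parts of the rays, and is the closest precedent we know for our two telescoping sums. Deterministic contract scheduling and ray search with predictions are studied in~\cite{AK,A23}.

\section{Preliminaries}
\label{sec:prelim}

We write $S$ for a pure strategy and $s$ for a mixed one. A payoff evaluated at $s$ denotes its expectation. The adversary knows $s$, but not its random choices. Tasks are numbered modulo $m$, and agents modulo $p$.

\paragraph{Contract scheduling.} A pure schedule gives each processor a collection of {\em contracts}. These are non-overlapping time intervals in $[0,\infty)$, each devoted to one problem. Let $\ell(S,i,t)$ be the length of the longest contract for problem $i$ completed by time $t$, or $0$ if there is none. As in~\cite{A15}, the {\em acceleration ratio} of $s$ is $\sup_{i,t>0}t/\ell(s,i,t)$. We also define
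\[
\eta_i(s)=\liminf_{t\to\infty}\ \ell(s,i,t)/t .
\]

\paragraph{Parallel ray search.} A pure strategy consists of $p$ trajectories of speed at most $1$, which start at time $0$ from the common origin $O$ of the rays. Let $T(S,i,z)$ be the first time at which some robot is at distance $z$ from $O$ on ray $i$. The {\em competitive ratio} of $s$ is $\sup_{i,z>0}T(s,i,z)/z$. We also define
\[
r_i(s)=\limsup_{z\to\infty}\ T(s,i,z)/z .
\]
If $p\ge m$, sending a robot along each ray gives ratio $1$.

Our lower bounds concern $\eta_i$ and $r_i$. They therefore remain valid if small values of $t$ and $z$ are excluded, or if additive constants are allowed. Our upper bounds hold for all $t,z>0$, with the usual convention that a strategy may begin with infinitely many short steps. They all come from the following timetable.

\begin{definition}
\label{def:timetable}
Given $c>0$, let $b=e^{c/m}$ and choose $u$ uniformly from $[0,m)$. For $j\in\mathbb Z$, {\em slot} $j$ is the time interval $[b^{j+u},b^{j+p+u}]$. It is assigned to agent $j\bmod p$ and to task $j\bmod m$.
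\end{definition}

The slots of each agent tile $(0,\infty)$. The endpoints of a slot have ratio $e^{cp/m}$, and consecutive slots of the same task differ by a scaling factor of $e^c$.

Finally, we define
\[
v(a,c)=(1-e^{-a})(1-e^{-c}),\qquad g(a,c)=\frac{2(e^c-1)}{e^a-1},
\]
and
\[
\sigma(\kappa)=\sup_{c>0}\frac{v(\kappa c,c)}{c}\quad(\kappa>0),\qquad
\rho(\kappa)=1+\inf_{c>0}\frac{g(\kappa c,c)}{c}\quad(0<\kappa\le1).
\]
Note that $\rho(1)=1$. The two ratios stated in the introduction are $1/\sigma(p/m)$ and $\rho(p/m)$.

\section{A General Approach to Lower Bounds}
\label{sec:general}

Suppose that the adversary's time or distance is log-uniform on $[1,e^L]$. We will see that the payoff on a task, multiplied by $L$, splits into terms $v(a,c)$ or $g(a,c)$, one for each useful piece of work. On a logarithmic scale, $a$ is the amount of the agent's time that the piece consumes, and $c$ is the amount of the adversary's range that it serves. Up to boundary terms, the $a$'s sum to at most $L$ for each agent, and the $c$'s sum to $L$ for each task.

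It thus suffices to bound $v$ and $g$ by linear functions. Although $v$ is not concave and $g$ is not convex, the tangent planes that we need are global bounds.

\begin{lemma}
\label{lem:tangent}
\begin{enumerate}
\item[(i)] For every $\kappa>0$ there are $\alpha,\beta>0$ such that $\sigma(\kappa)=\alpha+\beta\kappa$ and
\[
v(a,c)\le\alpha c+\beta a\qquad\text{for all }a,c\ge0 .
\]
\item[(ii)] For every $\kappa\in(0,1)$ there are $\alpha,\beta>0$ such that $\rho(\kappa)=1+\alpha-\beta\kappa$ and
\[
g(a,c)\ge\alpha c-\beta a\qquad\text{for all }a>0,\ c\ge0 .
\]
Moreover, $\rho(\kappa')>1+\alpha-\beta\kappa'$ for all $\kappa'\in(0,1]\setminus\{\kappa\}$.
\item[(iii)] The function $\sigma$ is increasing and continuous. The function $\rho$ is decreasing on $(0,1]$ and continuous on $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. Let $\varphi$ be continuously differentiable on $[a_0,\infty)$, with $\varphi(a_0)>0$. Suppose that $\varphi'$ has at most two zeros, and is positive both at $a_0$ and for all large $a$. If $\varphi(a^*)=\varphi'(a^*)=0$, then $\varphi(a)>0$ for all $a\ne a^*$. Indeed, $\varphi'$ is negative somewhere in $(a_0,a^*)$, so it has a zero $a_1$ in this interval. Its zeros are then exactly $a_1$ and $a^*$. Hence $\varphi$ increases up to $a_1$, decreases up to $a^*$, and increases afterwards.

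For part (i), the positive function $v(\kappa c,c)/c$ tends to $0$ as $c\to0$ and as $c\to\infty$. Let $c^*$ be a maximizer, let $a^*=\kappa c^*$, and set
\[
\alpha=\partial_cv(a^*,c^*)=(1-e^{-a^*})e^{-c^*},\qquad
\beta=\partial_av(a^*,c^*)=e^{-a^*}(1-e^{-c^*}).
\]
Stationarity at $c^*$ gives $v(a^*,c^*)=\alpha c^*+\beta a^*$, that is, $\sigma(\kappa)=\alpha+\beta\kappa$.

Write $w=(1-e^{-a})/\alpha$, so that $v(a,c)=\alpha w(1-e^{-c})$. If $w\le1$, then $v(a,c)\le\alpha c$. If $w\ge1$, then $\alpha c+\beta a-v(a,c)$ is minimized over $c$ at $c=\ln w$, where it equals
\[
\varphi(a)=\beta a+\alpha(\ln w-w+1).
\]
Since $dw/da=1/\alpha-w$, we have
\[
\varphi'(a)=\beta-(1-1/w)(1-\alpha w).
\]
Thus $w\varphi'$ is a quadratic polynomial in $w$, and $\varphi'$ has at most two zeros. At the point $a_0>0$ where $w=1$, we have $\varphi=\beta a_0>0$ and $\varphi'=\beta$. As $a\to\infty$, we have $w\to1/\alpha$ and $\varphi'\to\beta$. At $a^*$ we have $w=e^{c^*}$, which gives $\varphi(a^*)=\varphi'(a^*)=0$. By the observation, $\varphi\ge0$.

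For part (ii), the function $g(\kappa c,c)/c$ tends to $\infty$ at both ends, because $\kappa<1$. Let $c^*$ be a minimizer, let $a^*=\kappa c^*$, and set
\[
\alpha=\partial_cg(a^*,c^*)=\frac{2e^{c^*}}{e^{a^*}-1},\qquad
\beta=-\partial_ag(a^*,c^*)=\alpha\,\frac{1-e^{-c^*}}{1-e^{-a^*}}>\alpha .
\]
Stationarity gives $g(a^*,c^*)=\alpha c^*-\beta a^*$, that is, $\rho(\kappa)=1+\alpha-\beta\kappa$.

Now write $w=\alpha(e^a-1)/2$, so that $g(a,c)=\alpha(e^c-1)/w$. If $w\le1$, then $g(a,c)\ge\alpha c>\alpha c-\beta a$. If $w\ge1$, then $g(a,c)-\alpha c+\beta a$ has its unique minimum over $c$ at $c=\ln w$, where it equals
\[
\varphi(a)=\beta a+\alpha(1-1/w-\ln w).
\]
Since $dw/da=w+\alpha/2$, we have
\[
\varphi'(a)=\beta-\alpha\Bigl(1-\frac1w\Bigr)\Bigl(1+\frac{\alpha}{2w}\Bigr),
\]
which is a quadratic polynomial in $1/w$. At $w=1$ both $\varphi$ and $\varphi'$ are positive, and $\varphi'\to\beta-\alpha>0$ as $a\to\infty$. At $a^*$ we again have $w=e^{c^*}$ and $\varphi(a^*)=\varphi'(a^*)=0$. The observation shows that $g(a,c)>\alpha c-\beta a$ at every point other than $(a^*,c^*)$.

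The last claim of (ii) follows for $\kappa'<1$, since the infimum defining $\rho(\kappa')$ is attained. For $\kappa'=1$ it is the inequality $\beta>\alpha$.

For part (iii), monotonicity holds because $v$ increases with $a$ and $g$ decreases with $a$. By (i) and (ii), $\sigma$ has a supporting line from above, and $\rho$ has one from below, at every interior point of the domain. So $\sigma$ is concave and $\rho$ is convex, and continuity follows.
\end{proof}

The coefficient $\beta$ is the price of an agent's time. When different tasks have different values $\kappa_i$, we will give task $i$ the weight $1/\beta_i$. All tasks then pay the same price, and it no longer matters which agent serves which task.

\section{Contract Scheduling}
\label{sec:contract}

We start with contract scheduling, where the boundary terms are simpler. The upper bound extends the single-processor schedule of~\cite{A15}.

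\begin{proposition}
\label{prop:contract}
There is a mixed schedule with acceleration ratio at most $1/\sigma(p/m)$.
\end{proposition}

\begin{proof}
Let $\kappa=p/m$, and run one contract in each slot of Definition~\ref{def:timetable}. A contract that ends at time $t'$ has length $(1-e^{-\kappa c})t'$. Fix $i$ and $t$, and let $t'$ be the last time up to $t$ at which a contract for problem $i$ ends. Then $\ln(t/t')$ is uniform on $[0,c)$, so $\mathbb E[t']=t(1-e^{-c})/c$. Hence $\ell(s,i,t)=t\,v(\kappa c,c)/c$, and we choose the best $c$.
\end{proof}

The next lemma bounds the scalarized payoff of an arbitrary pure schedule.

\begin{lemma}
\label{lem:contract}
Let $\kappa_1,\dots,\kappa_m>0$, and let $\alpha_i,\beta_i$ be given by Lemma~\ref{lem:tangent}(i) for $\kappa_i$. For every pure schedule $S$ and every $L>0$,
\[
\sum_{i}\frac1{\beta_i}\int_1^{e^L}\frac{\ell(S,i,t)}{t^2}\,dt\ \le\ \Bigl(p+\sum_i\frac{\alpha_i}{\beta_i}\Bigr)L+(p+1)\sum_i\frac1{\beta_i}.
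\]
\end{lemma}

\begin{proof}
Delete all contracts of length less than $1$. This lowers $\ell$ by at most $1$, and hence lowers each integral by at most $1$. Next, delete the first remaining contract on each processor. A contract of length $x$ ends no earlier than time $x$, so each such deletion lowers one integral by at most $\int_x^\infty x\,t^{-2}dt=1$. The last term in the lemma accounts for these losses. In the resulting schedule, all contracts start at time $1$ or later, and finitely many end by time $e^L$.

Fix a problem $i$. Let $t_1<\dots<t_k$ be the times in $[1,e^L]$ at which $\ell(S,i,\cdot)$ increases, and let $t_{k+1}=e^L$. Let $x_j$ be the length of a contract that gives the new value at time $t_j$, and set
\[
a_j=\ln\frac{t_j}{t_j-x_j},\qquad c_j=\ln\frac{t_{j+1}}{t_j}.
\]
Then $\sum_jc_j\le L$, and by Lemma~\ref{lem:tangent}(i),
\[
\int_1^{e^L}\frac{\ell(S,i,t)}{t^2}\,dt=\sum_{j=1}^kx_j\Bigl(\frac1{t_j}-\frac1{t_{j+1}}\Bigr)=\sum_{j=1}^kv(a_j,c_j)\le\alpha_iL+\beta_i\sum_{j=1}^ka_j .
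\]
Divide by $\beta_i$ and sum over $i$. Each $a_j$ is the integral of $dt/t$ over the corresponding contract. The contracts considered on any one processor are non-overlapping subintervals of $[1,e^L]$. Hence the $a_j$ of all problems together sum to at most $pL$.
\end{proof}

\begin{theorem}[Capacity inequality for scheduling]
\label{thm:cap-contract}
Let $\kappa_1,\dots,\kappa_m>0$. If a mixed schedule $s$ satisfies $\eta_i(s)\ge\sigma(\kappa_i)$ for all $i$, then $\sum_i\kappa_i\le p$.
\end{theorem}

\begin{proof}
Take expectations in Lemma~\ref{lem:contract}, divide by $L$, and let $L\to\infty$. This gives $\sum_i\sigma(\kappa_i)/\beta_i\le p+\sum_i\alpha_i/\beta_i$. Now substitute $\sigma(\kappa_i)=\alpha_i+\beta_i\kappa_i$.
\end{proof}

\begin{theorem}
\label{thm:contract}
For all $m,p\ge1$, the optimal randomized acceleration ratio for $m$ problems and $p$ processors is $1/\sigma(p/m)$.
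\end{theorem}

\begin{proof}
Proposition~\ref{prop:contract} gives the upper bound. Suppose that $s$ has a smaller ratio. By the continuity of $\sigma$, there is a $\kappa>p/m$ such that $\eta_i(s)\ge\sigma(\kappa)$ for all $i$. This contradicts Theorem~\ref{thm:cap-contract}.
\end{proof}

\begin{example}
For $m=p=1$, the ratio is $\min_c c/(1-e^{-c})^2\approx2.455$, attained where $e^c=1+2c$. The deterministic ratio is $4$. For two problems on one processor, the randomized and deterministic ratios are approximately $3.632$ and $6.75$.
\end{example}

\section{Searching on Rays in Parallel}
\label{sec:search}

We first determine the competitive ratio for reliable robots. We then turn to the partition conjecture and to faulty robots.

\subsection{Reliable robots}

\begin{proposition}
\label{prop:search}
For $p\le m$, there is a mixed strategy with competitive ratio at most $\rho(p/m)$.
\end{proposition}

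\begin{proof}
The case $p=m$ is trivial, so let $\kappa=p/m<1$. In each slot of Definition~\ref{def:timetable}, the robot walks along the assigned ray for half of the slot, and then returns to $O$. A trip that reaches depth $x$ starts at time $2x/(e^{\kappa c}-1)$.

Fix $i$ and $z$, and let $x$ be the smallest depth, among the trips on ray $i$, that is at least $z$. Then $\ln(x/z)$ is uniform on $[0,c)$, so $\mathbb E[x]=z(e^c-1)/c$. Hence $T(s,i,z)\le z+z\,g(\kappa c,c)/c$, and we choose the best $c$.
\end{proof}

For the lower bound, define
\[
J_i(s,L)=\frac1L\int_1^{e^L}\frac{T(s,i,z)}{z^2}\,dz .
\]
This is the expected ratio against a log-uniform target on ray $i$. Since $T(s,i,z)$ is nondecreasing in $z$, we have $\limsup_{L\to\infty}J_i(s,L)\le r_i(s)$.

\begin{lemma}
\label{lem:search}
Let $\kappa_1,\dots,\kappa_m\in(0,1)$, and let $\alpha_i,\beta_i$ be given by Lemma~\ref{lem:tangent}(ii) for $\kappa_i$. If $r_i(s)<\infty$ for all $i$, then, as $L\to\infty$,
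\[
\sum_i\frac{J_i(s,L)-\rho(\kappa_i)}{\beta_i}\ \ge\ \sum_i\kappa_i-p-O(1/L).
\]
\end{lemma}

\begin{proof}
Let $Z=e^L$, and for a pure strategy $S$ let $M=\max_iT(S,i,Z)$. By assumption, there is a constant $K$ such that $\mathbb E[M]\le KZ$ for all large $L$. In particular, $M$ is finite almost surely. Fix an $S$ for which it is finite, and consider the trajectories during $[0,M]$ only.

An {\em excursion} is a maximal time interval during which some fixed robot is away from $O$. It takes place on a single ray. Its {\em depth} is the largest distance from $O$ that it reaches, capped at $Z$. Only finitely many excursions have depth greater than $1$, since each of them lasts at least one unit of time. We ignore all other excursions.

Order the excursions on each ray by starting time, breaking ties arbitrarily. Consider one with starting time $t$ and depth $x$. Let $y$ be the largest depth of an earlier excursion on the same ray, with $y=1$ if there is none. Call the excursion {\em useful} if $x>y$, and in that case set
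\[
\tau=t+1,\qquad a=\ln\frac{\tau+2x}{\tau},\qquad c=\ln\frac xy .
\]
These definitions give the identity
\begin{equation}
\label{eq:identity}
\tau\Bigl(\frac1y-\frac1x\Bigr)=\frac{\tau}{x}\,(e^c-1)=g(a,c).
\end{equation}

We first sum along a ray. The intervals $(y,x]$ of the useful excursions on ray $i$ partition $(1,Z]$, so their values $c$ sum to $L$. If $z\in(y,x]$, then no excursion that reaches $z$ on this ray starts before $t$. Hence $T(S,i,z)\ge t+z$. By~\eqref{eq:identity} and Lemma~\ref{lem:tangent}(ii),
\begin{equation}
\label{eq:ray}
\int_1^Z\frac{T(S,i,z)-z+1}{z^2}\,dz\ \ge\ \sum g(a,c)\ \ge\ \alpha_iL-\beta_i\sum a,
\end{equation}
where both sums range over the useful excursions on ray $i$.

We next sum along a robot. If one of its useful excursions has parameters $\tau$ and $x$, then its next useful excursion has $\tau'\ge\tau+2x$, because the robot must first return to $O$. Its first useful excursion has $\tau\ge1$, and its last one has $\tau+2x\le M+1+2Z$. The values $a$ of this robot therefore telescope to at most $\ln(M+1+2Z)$.

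Dividing~\eqref{eq:ray} by $\beta_i$ and summing over $i$, we obtain
\[
\sum_i\frac1{\beta_i}\Bigl(\int_1^Z\frac{T(S,i,z)}{z^2}\,dz-L+1-\alpha_iL\Bigr)\ \ge\ -p\ln(M+1+2Z).
\]
By Jensen's inequality, $\mathbb E[\ln(M+1+2Z)]\le L+\ln(K+3)$. Taking expectations and dividing by $L$ gives
\[
\sum_i\frac{J_i(s,L)-1-\alpha_i}{\beta_i}\ \ge\ -p-O(1/L).
\]
The lemma follows from $1+\alpha_i=\rho(\kappa_i)+\beta_i\kappa_i$.
\end{proof}

\begin{theorem}[Capacity inequality for search]
\label{thm:cap-search}
Let $\kappa_1,\dots,\kappa_m\in(0,1]$. If a mixed strategy $s$ satisfies $r_i(s)\le\rho(\kappa_i)$ for all $i$, then $\sum_i\kappa_i\le p$.
\end{theorem}

\begin{proof}
If all $\kappa_i<1$, let $L\to\infty$ in Lemma~\ref{lem:search}. In general, the hypothesis also holds for the values $(1-\varepsilon)\kappa_i$, since $\rho$ is decreasing, and we let $\varepsilon\to0$.
\end{proof}

\begin{theorem}
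\label{thm:search}
For all $1\le p<m$, the optimal randomized competitive ratio for $p$ robots on $m$ rays is $\rho(p/m)$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:search} gives the upper bound. A strategy with a smaller ratio would, by continuity, satisfy $r_i(s)\le\rho(\kappa)$ for all $i$ and some $\kappa\in(p/m,1)$. This contradicts Theorem~\ref{thm:cap-search}.
\end{proof}

\subsection{The partition conjecture}

Call a mixed strategy {\em partitioned} if it first assigns each ray to one robot, possibly at random, and no robot ever enters a ray assigned to another.

\begin{corollary}
\label{cor:partition}
Let $p<m$. The best competitive ratio of a partitioned strategy is
\[
\pi(m,p)=\min\ \frac1m\sum_{k:\,n_k>0}n_k\,\rho(1/n_k),
\]
where the minimum is over nonnegative integers $n_1,\dots,n_p$ with sum $m$. If $p$ divides $m$, then $\pi(m,p)=\rho(p/m)$. Otherwise, $\pi(m,p)>\rho(p/m)$.
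\end{corollary}

\begin{proof}
For the upper bound, choose a uniformly random assignment with optimal class sizes. Each robot then applies Proposition~\ref{prop:search} to its own rays.

For the lower bound, let $s$ be a partitioned strategy of finite ratio. Condition on one of the finitely many assignments that have positive probability. The conditional strategy also has finite ratio. For a robot with $n\ge2$ rays, apply Lemma~\ref{lem:search} with one robot and all $\kappa_i=1/n$. It shows that the values $J_i$ of these rays sum to at least $n\rho(1/n)-O(1/L)$. For $n=1$ the same bound is trivial. Summing over the robots and averaging over the assignments gives $\sum_iJ_i(s,L)\ge m\,\pi(m,p)-O(1/L)$. Hence $\max_ir_i(s)\ge\pi(m,p)$.

Finally, take $\alpha,\beta$ from Lemma~\ref{lem:tangent}(ii) for $\kappa=p/m$. For every $n_k>0$ we have $n_k\rho(1/n_k)\ge(1+\alpha)n_k-\beta$, with equality only if $n_k=m/p$. Summing over the at most $p$ nonempty classes gives $\pi(m,p)\ge\rho(p/m)$, and the inequality is strict unless $p$ divides $m$. If $p$ divides $m$, equal class sizes give equality.
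\end{proof}

\begin{example}
For two robots on three rays, the optimal randomized ratio is $\rho(2/3)\approx2.970$. The best partitioned strategy has ratio $(1+2\rho(1/2))/3\approx3.394$, and the best deterministic strategy has ratio approximately $6.196$.
\end{example}

\subsection{Faulty robots}

Suppose, as in~\cite{CKKNO,KW}, that up to $f$ robots do not detect the target, and let $q=f+1$. We take the faulty set to be the worst one for the realized trajectories. Thus $T(S,i,z)$ now denotes the first time by which $q$ distinct robots have visited the point.

\begin{theorem}
\label{thm:faults}
Let $q\le p<mq$. The optimal randomized competitive ratio with $f=q-1$ faulty robots lies between $\rho\bigl(p/(mq)\bigr)$ and $\rho\bigl(\lfloor p/q\rfloor/m\bigr)$. In particular, it equals $\rho\bigl(p/(mq)\bigr)$ if $q$ divides $p$.
\end{theorem}

\begin{proof}
For the upper bound, form $\lfloor p/q\rfloor$ teams of $q$ robots that move together, and apply Proposition~\ref{prop:search}.

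For the lower bound, take $\alpha,\beta$ from Lemma~\ref{lem:tangent}(ii) for $\kappa=p/(mq)$. Follow the proof of Lemma~\ref{lem:search} with the new meaning of $T$, and with one change. Let $y$ be the $q$-th largest depth among the earlier excursions on the same ray, with $y=1$ if there are fewer than $q$ of them.

A point $z\in(1,Z]$ now lies in the interval $(y,x]$ of an excursion exactly when that excursion is among the first $q$, in order of starting time, that reach $z$. So $z$ lies in exactly $q$ intervals, and the values $c$ on each ray sum to $qL$. Visits by distinct robots belong to distinct excursions. Hence $T(S,i,z)\ge t+z$ for the starting time $t$ of each of these $q$ excursions. In place of~\eqref{eq:ray} we obtain
\[
q\int_1^Z\frac{T(S,i,z)-z+1}{z^2}\,dz\ \ge\ \sum g(a,c)\ \ge\ \alpha qL-\beta\sum a .
\]
The bound on the values $a$ of each robot is unchanged. Summing over the rays, taking expectations and dividing by $mqL$ gives
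\[
\frac1m\sum_iJ_i(s,L)\ \ge\ 1+\alpha-\frac{\beta p}{mq}-O(1/L)\ =\ \rho(\kappa)-O(1/L). \qedhere
\]
\end{proof}

\section{Strategies with Predictions}
\label{sec:pred}

Let $H$ be a set of $h$ tasks that is predicted to contain the adversary's choice, where $0<h<m$. As in~\cite{ALP}, the {\em consistency} of a strategy is its ratio when the adversary is restricted to $H$, and its {\em robustness} is its unrestricted ratio. A strategy is {\em Pareto optimal} if no other strategy improves one of the two without worsening the other.

\begin{theorem}
\label{thm:pred}
Let $p/m\le\kappa<p/h$, and let $\kappa'=(p-h\kappa)/(m-h)$.
\begin{enumerate}
\item[(i)] Every mixed schedule with consistency at most $1/\sigma(\kappa)$ has robustness at least $1/\sigma(\kappa')$.
\item[(ii)] If $p<m$ and $\kappa\le1$, then every mixed search strategy with consistency at most $\rho(\kappa)$ has robustness at least $\rho(\kappa')$.
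\end{enumerate}
In both cases, if $h\kappa$ is an integer, then the stated pair of values is attained by a Pareto-optimal strategy.
\end{theorem}

\begin{proof}
Note that $0<\kappa'\le p/m\le\kappa$ and $h\kappa+(m-h)\kappa'=p$. Consider (ii), and suppose that a strategy has consistency at most $\rho(\kappa)$ and robustness at most $\rho(\kappa')$. We claim that both hold with equality.

If the robustness were smaller, continuity would allow us to increase $\kappa'$ slightly and keep the bound. If the consistency were smaller, then $\kappa<1$, because no ratio is below $\rho(1)=1$, and we could likewise increase $\kappa$. Either case contradicts Theorem~\ref{thm:cap-search}, applied with the first value on $H$ and the second on its complement. This proves the claim, and hence the lower bound.

If $h\kappa$ is an integer, assign $h\kappa$ robots to $H$ and the remaining robots to the other rays. Apply Proposition~\ref{prop:search} to each part. Since $\rho(\kappa)\le\rho(\kappa')$, the consistency is at most $\rho(\kappa)$ and the robustness is at most $\rho(\kappa')$. By the claim, this strategy is Pareto optimal.

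Part (i) follows in the same way from Theorem~\ref{thm:cap-contract} and Proposition~\ref{prop:contract}.
\end{proof}

\section{Conclusion}

We determined the randomized ratios of contract scheduling and of parallel ray search, for any number of agents and tasks. In both problems the answer depends only on $p/m$, and it is attained by a geometric timetable with one random offset. The lower bounds combine the scalarization of~\cite{ALP} with an accounting that treats each piece of work separately, so they need no normal form for strategies.

Two of our extensions are tight only under a divisibility condition. Theorem~\ref{thm:faults} leaves a gap when $f+1$ does not divide $p$, and Theorem~\ref{thm:pred} does not determine the Pareto frontier between the points at which $h\kappa$ is an integer. It also remains open to find the randomized Pareto frontier of contract scheduling when the prediction concerns the interruption time, a direction suggested in~\cite{DSDA}.

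\end{document}
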